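\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cco}{\overline{\operatorname{co}}\,}
\newcommand{\wk}{\mathrm{wk}}

\begin{document}

\title[Nonexpansive semigroups on unbounded sets]{A short proof of the Lau--Zhang fixed point theorem for nonexpansive semigroups on unbounded sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Lau and Zhang gives a common fixed point for a semitopological semigroup $S$ of nonexpansive mappings on a closed convex subset of a Hilbert space, provided that some orbit is bounded and a suitable subspace of $C_b(S)$ has a left invariant mean. We deduce this theorem from one telescoping sum, in which only an affine function of the orbit is averaged. We also prove their companion theorem on left reversible semigroups by an elementary comparison of variances. That proof uses no invariant mean and no minimal set, and it removes the assumptions of separability and joint continuity.
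\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a nonempty closed convex subset of a Hilbert space $H$. A mapping $T\colon C\to C$ is \emph{nonexpansive} if it increases no distance. Browder \cite{Br} proved that every such mapping has a fixed point when $C$ is bounded, and Ray \cite{Ray} proved that this fails for every unbounded $C$. On unbounded sets one therefore assumes that some orbit is bounded.

For a semigroup $S$ of nonexpansive mappings, a condition on $S$ is needed as well. Takahashi \cite{Tak} treated amenable semigroups by taking the barycenter of an orbit with respect to an invariant mean. Takahashi and Takeuchi \cite{TT} introduced attractive points, which stand in for fixed points when $C$ is not convex, and Atsushiba and Takahashi \cite{AT} obtained them for commutative semigroups. The main theorem of Lau and Zhang \cite[Theorem~4.3]{LZ} asks only for a left invariant mean on one of the spaces $C_b(S)$, $LUC(S)$, $AP(S)$, $WAP(S)$, and for a matching weak continuity property of the action. A companion result \cite[Theorem~4.8]{LZ} covers weakly jointly continuous actions of separable left reversible semigroups. We give short proofs of both.

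The proof of the main theorem in \cite{LZ} applies the mean to the functions $s\mapsto\|T_sc-x\|^2$. This is Takahashi's method, and it is very quick when the mean is defined on these functions; see \cite[Section~3]{Ma} for a recent use. Under the hypotheses of the theorem, however, they need not even be continuous (Remark~\ref{r:squares}), so the computation in \cite{LZ} requires a further argument. The methods known to us that avoid this difficulty were designed for more general Banach spaces and are much heavier. Lau, Shioji and Takahashi \cite{LST} rely on Bruck's estimates for Ces\`aro averages. Wi\'snicki \cite{Wis}, who treats $LUC(S)$, $AP(S)$ and $WAP(S)$ on weakly compact convex sets, uses an invariant Radon measure, the separability of its support and the norm compactness of minimal sets.

We keep Takahashi's barycenter, but we never average a squared distance. The squared distances cancel along the powers of a single element of $S$, and the mean is applied only to an affine function of the orbit. For one mapping this cancellation is familiar from the theory around Baillon's ergodic theorem \cite{Bai,KTY,TT}. Our observation is that it is all one needs for a mean defined on a small subspace. The metric projection used in \cite{LZ} also becomes unnecessary.

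The proof of the companion result in \cite{LZ} produces a minimal set by Zorn's lemma, shows by means of separability that it is norm compact, and then uses the theorem that left reversibility gives a left invariant mean on $AP(S)$. We replace these three steps by two identities for the variance of a finitely supported probability measure. Fixed points of left reversible semigroups are classically found through asymptotic radii and centers; see Lim \cite{Lim} and Downing and Ray \cite{DR}. Our argument is a dual form of that method, suggested by the known relation between maximal variance and the circumcenter (see \cite{Pass}). In this form it yields attractive points on arbitrary sets.

Section~\ref{s:prelim} fixes the notation. The main theorem is proved in Section~\ref{s:means}. Section~\ref{s:rev}, which is independent of Section~\ref{s:means}, treats left reversible semigroups. Section~\ref{s:remarks} contains two examples concerning the hypotheses and a remark on generalized hybrid mappings.

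\section{Preliminaries and notation}\label{s:prelim}

Throughout, $H$ is a real or complex Hilbert space, $(x,y)$ is the real part of its inner product, and $\wk$ is its weak topology. The closed convex hull of a set $A\subset H$ is written $\cco A$. By $S$ we denote a \emph{semitopological semigroup}: a semigroup with a Hausdorff topology for which multiplication is separately continuous. It is \emph{left reversible} if $\overline{tS}\cap\overline{t'S}\ne\emptyset$ for all $t,t'\in S$.

A \emph{nonexpansive representation} of $S$ on a nonempty set $C\subset H$ is a family $\Sc=\{T_s:s\in S\}$ of nonexpansive self mappings of $C$ with $T_{st}=T_sT_t$. The orbit of $c\in C$ is $\Sc c=\{T_sc:s\in S\}$. A point $a\in H$ is \emph{attractive} if
\begin{equation}\label{e:attr}
\|a-T_tx\|\le\|a-x\|\qquad(t\in S,\ x\in C).
\end{equation}
An attractive point that belongs to $C$ is a common fixed point: take $x=a$.

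The representation is \emph{weakly jointly} (or \emph{separately}) \emph{continuous} if $(s,x)\mapsto T_sx$ is jointly (or separately) continuous from $S\times(C,\wk)$ to $(C,\wk)$. It is \emph{weakly equicontinuous} if $\Sc$ is equicontinuous at each point as a family of self mappings of $(C,\wk)$. It is \emph{weakly quasi-equicontinuous} if every mapping in the closure of $\Sc$ in the product space $(C,\wk)^C$ is weakly continuous.

For $f\in\ell^\infty(S)$ put $(\ell_tf)(s)=f(ts)$. Let $X$ be a subspace of $\ell^\infty(S)$ that contains the constants and is invariant under every $\ell_t$. A \emph{left invariant mean} on $X$ is a functional $\mu\in X^*$ such that $\|\mu\|=\mu(1)=1$ and $\mu(\ell_tf)=\mu(f)$ for all $t\in S$ and $f\in X$. For real-valued $f\in X$, the number $\mu(f)$ is real and at most $\sup f$.

The space $C_b(S)$ of bounded continuous functions is such an $X$, and so are the following three subspaces. A function $f\in C_b(S)$ belongs to $LUC(S)$ if $t\mapsto\ell_tf$ is norm continuous. It belongs to $AP(S)$ if $\{\ell_tf:t\in S\}$ is relatively norm compact, and to $WAP(S)$ if this set is relatively weakly compact.

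To recognize members of the last two spaces we use the standard compactness criteria in $C(K)$, where $K$ is a compact Hausdorff space. A bounded equicontinuous subset of $C(K)$ is relatively norm compact (Arzel\`a--Ascoli). A bounded subset of $C(K)$ that is compact for pointwise convergence is weakly compact (Grothendieck \cite{Gro}).

\section{Attractive points and invariant means}\label{s:means}

In this section $\Sc$ is a nonexpansive representation of $S$ on a set $C\subset H$, and $c\in C$ has a bounded orbit. For $y\in H$ we write $y_c(s)=(T_sc,y)$.

\begin{lemma}\label{l:main}
Let $X$ be a left translation invariant subspace of $\ell^\infty(S)$ containing the constants and all the functions $y_c$. If $X$ has a left invariant mean $\mu$, then $\cco\Sc c$ contains an attractive point.
\end{lemma}

\begin{proof}
By the Riesz theorem there is $a\in H$ with $(a,y)=\mu(y_c)$ for all $y\in H$. Since $(a,y)\le\sup_s(T_sc,y)$ for all $y$, we have $a\in\cco\Sc c$.

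Fix $t\in S$ and $x\in C$. The function
\[
h(z)=\|z-T_tx\|^2-\|z-x\|^2=2(z,x-T_tx)+\|T_tx\|^2-\|x\|^2
\]
is affine. Hence $f(s)=h(T_sc)$ belongs to $X$, and $\mu(f)=h(a)$. The bounded function $g(s)=\|T_sc-T_tx\|^2$ satisfies $g(ts)\le\|T_sc-x\|^2$, because $T_t$ is nonexpansive. This says that
\begin{equation}\label{e:tel}
f(s)\le g(s)-g(ts)\qquad(s\in S).
\end{equation}
Therefore
\[
f(ts)+f(t^2s)+\dots+f(t^ns)\le g(ts)-g(t^{n+1}s)\le\|g\|_\infty .
\]
As a function of $s$, the left side lies in $X$ and has mean $n\,h(a)$. Thus $n\,h(a)\le\|g\|_\infty$ for every $n$. So $h(a)\le0$, which is \eqref{e:attr}.
\end{proof}

It remains to see that $y_c\in X$ in the four settings of Lau and Zhang:
\begin{enumerate}
\item $X=C_b(S)$, and $s\mapsto T_sc$ is weakly continuous;
\item $X=LUC(S)$, and $\Sc$ is weakly jointly continuous;
\item $X=AP(S)$, and $\Sc$ is weakly separately continuous and weakly equicontinuous;
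\item $X=WAP(S)$, and $\Sc$ is weakly separately continuous and weakly quasi-equicontinuous.
\end{enumerate}
This is known, and for (3) and (4) it is quoted in \cite{LZ} from \cite[Lemma~3.1]{Lau} and \cite[Lemma~3.2]{LZ08}. We include the verification for completeness.

\begin{lemma}\label{l:coef}
Assume one of {\rm(1)--(4)}, with $C$ weakly closed in cases {\rm(2)--(4)}. Then $y_c\in X$ for every $y\in H$.
\end{lemma}

\begin{proof}
In all cases $y_c\in C_b(S)$, which settles (1). In the other cases let $K\subset C$ be the weak closure of $\Sc c$, a compact space in the weak topology. The functions $F_t(z)=(T_tz,y)$ form a bounded subset of $C(K)$, since $\|T_tz\|\le\|T_tc\|+\|z-c\|$. The bounded linear operator
\[
R\colon C(K)\to C_b(S),\qquad (RF)(s)=F(T_sc),
\]
sends $F_t$ to $\ell_ty_c$. So it suffices to check the defining property of $X$ for $F_t$ in place of $\ell_ty_c$.

In case (2), $F_t(z)$ is jointly continuous and $K$ is compact, so $t\mapsto F_t$ is norm continuous. In case (3), $\{F_t\}$ is equicontinuous, hence relatively norm compact. In case (4), all orbits are bounded, so the closure of $\Sc$ in $(C,\wk)^C$ is compact by Tychonoff's theorem. Its members are weakly continuous. Hence the pointwise closure of $\{F_t\}$ is a bounded, pointwise compact subset of $C(K)$, and so it is weakly compact.
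\end{proof}

\begin{thm}[Lau and Zhang]\label{t:main}
Let $\Sc$ be a nonexpansive representation of a semitopological semigroup $S$ on a closed convex subset $C$ of a Hilbert space, and let $c\in C$ have a bounded orbit. If one of {\rm(1)--(4)} holds and the corresponding space $X$ has a left invariant mean, then $\Sc$ has a common fixed point in $C$.

Without convexity, an attractive point exists for arbitrary $C$ in case {\rm(1)} and for weakly closed $C$ in cases {\rm(2)--(4)}.
\end{thm}

\begin{proof}
Closed convex sets are weakly closed, so in every case the two lemmas give an attractive point $a\in\cco\Sc c$. If $C$ is closed and convex, then $a\in C$, and $a$ is a common fixed point.
\end{proof}

\section{Left reversible semigroups on Hilbert spaces}\label{s:rev}

By a \emph{distribution} on a subset of $H$ we mean a finitely supported probability measure $p=\sum_i\lambda_i\delta_{z_i}$ on it. Its barycenter and variance are
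\[
b(p)=\sum_i\lambda_iz_i,\qquad V(p)=\frac12\sum_{i,j}\lambda_i\lambda_j\|z_i-z_j\|^2 .
\]
Expanding the squares gives $V(p)=\sum_i\lambda_i\|z_i\|^2-\|b(p)\|^2$, and hence
\begin{align}
\sum_i\lambda_i\|z_i-x\|^2&=V(p)+\|b(p)-x\|^2\qquad(x\in H),\label{e:v1}\\
V\Bigl(\frac{p+q}2\Bigr)&=\frac{V(p)+V(q)}2+\frac14\|b(p)-b(q)\|^2 .\label{e:v2}
\end{align}
We write $Tp=\sum_i\lambda_i\delta_{Tz_i}$. If $T$ is nonexpansive, then $V(Tp)\le V(p)$. The same comparison underlies the usual proof of Kirszbraun's extension theorem.

\begin{thm}\label{t:rev}
Let $\Sc$ be a nonexpansive representation of a left reversible semitopological semigroup $S$ on any subset $C$ of a Hilbert space. Suppose that, for some $c\in C$, the mapping $s\mapsto T_sc$ is bounded and weakly continuous. Then $\cco\Sc c$ contains an attractive point. If $C$ is closed and convex, this is a common fixed point.
\end{thm}

\begin{proof}
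Let $O_t=\{T_{ts}c:s\in S\}$, and let $K_t$ be its weak closure. If $w\in\overline{tS}$, then $wS\subset\overline{tS}$, and so $K_w\subset K_t$. By left reversibility, any two of the sets $K_t$ therefore contain a third in their intersection.

Let $v_t$ be the supremum of $V$ over the distributions on $K_t$, and put $v=\inf_tv_t$. For fixed weights, $V$ is a weakly lower semicontinuous function of the points $z_i$. Hence $v_t$ is also the supremum over the distributions on $O_t$. For $\ep>0$ let $B_\ep$ be the set of barycenters $b(p)$, where $p$ is a distribution on some $K_t$ and
\[
v-\ep<V(p)\le v_t<v+\ep .
\]
These are nonempty subsets of $\cco\Sc c$, and they decrease as $\ep$ decreases.

We claim that they shrink to a point. Let $p$ on $K_t$ and $p'$ on $K_{t'}$ be as in the definition of $B_\ep$. Choose $K_w\subset K_t\cap K_{t'}$ and a distribution $q$ on $K_w$ with $V(q)>v-\ep$. Since $(p+q)/2$ is a distribution on $K_t$, identity \eqref{e:v2} gives $\|b(p)-b(q)\|^2<8\ep$. The same holds for $p'$. Thus $\operatorname{diam}B_\ep\le2\sqrt{8\ep}$, and the norm closures of the sets $B_\ep$ have exactly one common point $a$.

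Now fix $u\in S$, $x\in C$ and $\ep>0$, and choose $t$ with $v_t<v+\ep$. Since $O_{ut}=T_uO_t$, we have $v\le v_{ut}\le v_t$, and some distribution $p$ on $O_t$ satisfies
\[
v-\ep<V(T_up)\le V(p)<v+\ep .
\]
Both $b(p)$ and $b(T_up)$ then lie in $B_\ep$. By \eqref{e:v1} and the nonexpansiveness of $T_u$,
\[
V(T_up)+\|b(T_up)-T_ux\|^2\le V(p)+\|b(p)-x\|^2 .
\]
As $\ep\to0$, both variances tend to $v$ and both barycenters tend to $a$. Hence $\|a-T_ux\|\le\|a-x\|$, so $a$ is attractive. If $C$ is closed and convex, then $a\in C$, and $a$ is fixed.
\end{proof}

This contains \cite[Theorem~4.8]{LZ}, where $S$ is separable, $C$ is weakly closed and the action is weakly jointly continuous. The fixed point assertion of that theorem is to be read with $C$ convex, as the mapping $x\mapsto-x$ on $\{-1,1\}$ shows.

\section{Some remarks}\label{s:remarks}

Nothing in this section is needed for the proofs above.

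\begin{remark}\label{r:squares}
The function $g$ in the proof of Lemma~\ref{l:main} may lie outside $X$. Let $c,e_1,e_2,\dots$ be orthonormal. Give $S=\{0,e_1,e_2,\dots\}$ the weak topology and the multiplication $st=0$, and put $T_sx=(x,c)s$ on $C=H$. This nonexpansive representation has all the continuity properties in (1)--(4), and evaluation at $0$ is a left invariant mean on $C_b(S)$. But $T_sc=s$, and $\|e_n-x\|^2\to1+\|x\|^2$ while $e_n\to0$ in $S$. So $s\mapsto\|T_sc-x\|^2$ is discontinuous for every $x\in H$.
\end{remark}

\begin{remark}
The attractive point part of Theorem~\ref{t:main} is stated in \cite[Corollary~4.2]{LZ} for arbitrary $C$. In cases (2)--(4) the proof given there lets $S$ act on the weak closure of an orbit, and some such assumption is necessary.

To see this, let $e_1,e_2,\dots$ be orthonormal, put $e_0=(1+\sqrt2)e_1$, and let $C=\{e_n:n\ge0\}$. Let $S$ be the semigroup of all nonexpansive self mappings of $C$, with the topology of pointwise convergence. Since $C$ is weakly discrete, the continuity conditions in (2)--(4) hold. Let $k_n\in S$ be the constant mapping with value $e_n$. Fix $j\ge0$, and let $s_m$ send $e_n$ to $e_1$ for $n\le m$ and to $e_j$ for $n>m$. Distinct points of $C$ are at distance at least $\sqrt2\ge\|e_1-e_j\|$, so $s_m\in S$. Also $s_m\to k_1$.

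If $f$ belongs to $LUC(S)$ or $WAP(S)$, the sequence $(\ell_{s_m}f)$ has a weak cluster point $\varphi$, and $\varphi(k_n)=f(k_1)$ for every $n$. On the other hand, the closed convex set $\{\psi\in C_b(S):\lim_n\psi(k_n)=f(k_j)\}$ contains every $\ell_{s_m}f$, so it contains $\varphi$. Thus $f(k_j)=f(k_1)$ for all $j$. It follows that evaluation at $k_1$ is a left invariant mean on $LUC(S)$, $WAP(S)$ and $AP(S)$.

An attractive point $a$ would be equidistant from all points of $C$, because $S$ contains the constant mappings. This forces $(a,e_n)=0$ for $n\ge1$, and then $\|a-e_0\|>\|a-e_1\|$. So no attractive point exists.
\end{remark}

\begin{remark}
A mapping $T\colon C\to C$ is \emph{generalized hybrid} \cite{KTY} if, for some real $\alpha,\beta$ and all $z,x\in C$,
\[
\alpha\|Tz-Tx\|^2+(1-\alpha)\|z-Tx\|^2\le\beta\|Tz-x\|^2+(1-\beta)\|z-x\|^2 .
\]
For $T=T_t$ and $z=T_sc$ this is exactly \eqref{e:tel} with
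\[
g(s)=\alpha\|T_sc-T_tx\|^2-\beta\|T_sc-x\|^2 .
\]
The telescoping sum is now at most $2\|g\|_\infty$, and again $h(a)\le0$. Since \eqref{e:attr} passes to compositions, Lemma~\ref{l:main} remains true for semigroups generated by generalized hybrid mappings, the setting of \cite[Lemma~5.1]{LZ}.
\end{remark}

\end{document}
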